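\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\DeclareMathOperator{\ord}{ord}

\title{Fields generated by Newton sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which collections of more than $n$ Newton sums in $n$ variables generate the field of symmetric functions in characteristic $p\ge 5$. For $n=2$, the case of the problem of Mead and Stein, we do this in every characteristic. All exceptions come from finite orthogonal and unitary groups. In characteristic zero we prove a conjecture of Mel\'anov\'a, Sturmfels and Winter on weighted sums, and show that the Galois group of any $n$ Newton sums with coprime exponents is alternating or symmetric.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

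Let $k$ be a field of characteristic $p\ge0$, let $n\ge2$, and let $E=k(x_1,\dots,x_n)^{S_n}$ be the field of symmetric functions. If $p=0$, then by Newton's identities $E$ is generated by the first $n$ of the \emph{Newton sums}
$$
N_a=x_1^a+\dots+x_n^a .
$$

Take instead any set $A=\{a_1<\dots<a_m\}$ of positive integers with $\gcd A=1$, and put $F=k(N_a:a\in A)$. Since $N_{pa}=N_a^p$ in characteristic $p>0$, we always assume that no element of $A$ is divisible by $p$. For $m\ge n$ the extension $E/F$ is finite and separable. Its degree does not change when $k$ is enlarged, so we take $k$ algebraically closed. Three questions arise.

\smallskip

{\it Q1. If $m>n$, is $F$ equal to $E$?

Q2. What changes if the terms of the sums carry weights?

Q3. If $m=n$, what is the Galois group of $E/F$?}

\smallskip

For $n=2$ and $p=0$, Mead and Stein \cite{MS} conjectured that the answer to Q1 is yes. Dvornicich and Zannier proved this in \cite{DZ1} and took up the case of $n$ variables in \cite{DZ2}. We claim no novelty for Q1 in characteristic zero.

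In positive characteristic, Monge \cite{Mo} gave a positive answer for $n=2$, $m=3$ when the three exponents are distinct modulo $p$. He also found counterexamples of the form $\{1,p^s+1,p^r+1\}$. For the remaining triples he left the question open.

Call an integer \emph{special} if it equals $1$ or $p^i+1$ for some $i\ge0$. A matrix is \emph{monomial} if it has exactly one non-zero entry in each row and column. Our main result is the following.

\begin{thm}\label{main}
Let $p>0$ and $m>n$. If $p\le3$, assume also that $m\ge 2n-1$. Then $F\ne E$ if and only if there is a positive integer $g$ such that all the numbers $ga$, $a\in A$, are special and all the sums $N_{ga}$ are preserved by some non-monomial element of $GL_n(k)$.
\end{thm}

The extra assumption holds automatically when $n=2$. The criterion can be made explicit.

\begin{corollary}\label{list}
Let $m>n$. For $n\ge3$ and $p\ge5$ we have $F\neq E$ if and only if some multiple $gA$ consists of special numbers. For $n=2$ and any $p>0$ we have $F\ne E$ if and only if, for some power $s>1$ of $p$, some multiple $gA$ is contained in one of the sets
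\begin{enumerate}
\item $\{1\}\cup\{s^i+1: i \text{ odd}\}$, with $s$ odd;
\item $\{s^i+1: i\ge0\}$, with $s\ge7$ odd;
\item $\{1\}\cup\{s^i+1: i\ge1\}$, with $s\ge4$ even.
\end{enumerate}
\end{corollary}

Question Q2 was raised by Mel\'anov\'a, Sturmfels and Winter \cite[Conjecture 7]{MSW}. They conjectured that $n+1$ sums with positive weights determine a generic point up to the permutations that preserve the weights. This is a case of the next theorem.

\begin{thm}\label{weights}
Let $p=0$, $m>n$ and $\lambda_1,\dots,\lambda_n\in k^*$. The sums $\sum_i\lambda_ix_i^a$, $a\in A$, generate the field of invariants of the finite group $W$ of monomial matrices preserving them. If the weights are positive real numbers, $W$ consists of the permutations preserving the weights.
\end{thm}

For Q3 we take $k=\mathbb C$.

\begin{thm}\label{galois}
Let $k=\mathbb C$, $m=n$ and $d=[E:F]$. There is no field strictly between $F$ and $E$, and the Galois group of the normal closure of $E/F$ contains the alternating group of degree $d$. It equals $S_d$ if $a_1=1$, or $a_1$ is even, or $\gcd_j(a_j-a_1)\ge3$.
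\end{thm}

Thus the $n$ sums generate $E$ together with \emph{any} symmetric function outside $F$, whether or not it is a Newton sum.

\section{Sparse polynomials and relations}

Let $q$ be the largest power of $p$ dividing all the differences $a_j-a_1$, with $q=1$ if $p=0$. Put
$$
b_j=(a_j-a_1)/q,\qquad h=\gcd(b_1,\dots,b_m),\qquad \gamma(t)=(t^{a_1},\dots,t^{a_m}).
$$
Then $h\neq0$ in $k$ and $\gcd(h,a_1)=1$. For non-zero $t,t'$, the vectors $\gamma(t)$ and $\gamma(t')$ are proportional exactly when $t'=\zeta t$ with $\zeta$ in the group $\mu_h$ of $h$-th roots of unity. In that case $\gamma(t')=\zeta^{a_1}\gamma(t)$. We often use the fact that
\begin{equation}\label{vand}
\det(x_i^{e_j})_{i,j=1}^r\neq0
\end{equation}
for algebraically independent $x_i$ and distinct integers $e_j$.

Call the polynomial
$$
P(t)=\sum_{j=1}^mc_jt^{b_j}=Q(t^h)
$$
\emph{generic} if the $c_j$ are algebraically independent over $k$. It is then irreducible over $k(c)$ with $P'\ne0$, so its roots are simple. They form $D=b_m/h$ orbits under $\mu_h$, which we call \emph{classes}. Choose representatives $t_1,\dots,t_D$. A \emph{relation} is a vector $\nu\in k^D$ such that
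$$
\sum_{l=1}^D\nu_l\gamma(t_l)=0 .
$$

The next lemma turns a second solution of our system into a relation. This step, followed by a use of the Galois action on the roots, is taken from \cite{DZ1,Mo}. It is also the starting point of the Lie--Wirtinger theory of translation hypersurfaces (see \cite{L}).

\begin{lemma}\label{roots}
Let $x_1,\dots,x_r$ be algebraically independent over $k$, with $r<m$. Then they are roots of a generic $P$. If moreover $\sum_i\lambda_i\gamma(x_i)=\sum_i\lambda_i\gamma(y_i)$ with $\lambda_i\in k^*$, then $y_1,\dots,y_r$ are algebraically independent roots of the same $P$.
\end{lemma}

\begin{proof}
Choose $c_{r+1},\dots,c_m$ algebraically independent over $k(x)$, and solve the equations $P(x_i)=0$ for $c_1,\dots,c_r$ using (\ref{vand}). The $x_i$ are algebraic over $k(c)$, so $k(c)$ has transcendence degree $m$.

By (\ref{vand}) the Jacobian matrix of the weighted sums has rank $r$. Hence $k(x)$ is finite and separable over the field they generate. It follows that the $y_i$ are algebraically independent and that $k(y)$ is separable over the same field. So the $dy_i$ form a basis of the differentials of $k(x,y)$. Differentiating and dividing the $j$-th coordinate by $a_j$ gives
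$$
\sum_i\lambda_i\gamma(x_i)\frac{dx_i}{x_i}=\sum_i\lambda_i\gamma(y_i)\frac{dy_i}{y_i}.
$$
Thus each $\gamma(y_j)$ lies in the span of the $\gamma(x_i)$. Since $t^{a_1}P(t)^q$ is a linear function of $\gamma(t)$, we get $P(y_j)=0$.
\end{proof}

If $m=2$, then $D=1$ and there is no non-zero relation. For larger $m$ we use the standard monodromy argument for hyperplane sections of a curve (compare \cite{H,R}).

\begin{lemma}\label{key}
Suppose that the $b_j$ take at least three different values in $k$. If $\nu$ is a non-zero relation, then $h=1$ and $\nu_1=\dots=\nu_D$.
\end{lemma}

\begin{proof}
The triples $(c,u,u')$, where $u\neq u'$ are non-zero roots of $Q$, form a vector bundle of rank $m-2$ over an irreducible surface. Hence the Galois group of $P$ over $k(c)$ is doubly transitive on the classes.

Similarly, the pairs $(c,u)$ with $u\ne0$ and $Q(u)=Q'(u)=0$ form an irreducible variety of dimension $m-1$. By the hypothesis, none of $c_1$, $c_m$, $Q''(u)$ vanishes identically on it. Let $c^0$ be a generic point of its projection to the coefficient space, and let $Q^0$ be the corresponding polynomial. Every multiple root $u$ of $Q^0$ gives a generic point $(c^0,u)$. So $u$ is a double root, and it is separable over $k(c^0)$. Differentiating $Q^0(u)=0$ we get
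$$
\sum_ju^{b_j/h}\,dc^0_j=0 .
$$
The $dc_j^0$ span a space of dimension $m-1$, and $b_1=0$. This determines all the $u^{b_j/h}$, and hence $u$. So $Q^0$ has one double root, and its other roots are simple.

Now put $c=c^0+s$ and work over the ring of formal power series in $s_1,\dots,s_m$ with coefficients in the algebraic closure of $k(c^0)$. By Hensel's lemma, $D-2$ classes of roots of $P$ lie in this ring. The two remaining roots of $Q$ do not, because the equation $Q^0(u)=-s_1$ has no power series solution starting at the double root. As the ring is normal, these two roots are conjugate over its field of fractions. So some element of the Galois group interchanges two classes and fixes all the other roots of $P$. By double transitivity there is such an element for any two classes $l,l'$.

Apply it to the relation and subtract. Since $\gamma(t_l)$ and $\gamma(t_{l'})$ are linearly independent, we find $\nu_l^h=\nu_{l'}^h$. Thus a non-zero relation has no zero entry, and so any two relations are proportional. After scaling $\nu$ and changing the representatives, we may assume that all $\nu_l=1$.

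An automorphism over $k(c,t_1)$ takes this relation to a relation with the same first entry, hence to itself. So it permutes $t_1,\dots,t_D$, and their product lies in
$$
k(c,t_1)=k(c_1,\dots,c_{m-1},t_1).
$$
The $h$-th power of the product is $\pm c_1/c_m$. As $m\ge3$, this element of the rational function field has a simple zero along $c_1=0$. Therefore $h=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
It suffices to show that every conjugate $y$ of $x$ over the field generated by the sums lies in $Wx$. By Lemma \ref{roots}, the identity
$$
\sum_i\lambda_i\gamma(x_i)-\sum_i\lambda_i\gamma(y_i)=0
$$
gives a relation $\nu$. If $h=1$, then $\sum_l\nu_l=0$. So $\nu=0$ by Lemma \ref{key}. The $x_i$ lie in distinct classes, and so do the $y_i$. Hence $y_i=\zeta_ix_{\sigma(i)}$ for a permutation $\sigma$ and some $\zeta_i\in\mu_h$, with $\lambda_i\zeta_i^{a_1}=\lambda_{\sigma(i)}$. For positive weights this forces $\zeta_i=1$.
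\end{proof}

\section{Positive characteristic}

In this section we prove Theorem \ref{main}. Suppose first that a non-monomial matrix $M$ preserves all the $N_{ga}$. Write $x_i=z_i^g$ and $y_i=(Mz)_i^g$. Then $N_a(y)=N_a(x)$ for $a\in A$, but $y$ is not a permutation of $x$. So $F\ne E$.

From now on assume that $F\ne E$. Then some conjugate $y$ of $x$ over $F$ is not a permutation of $x$, and $\sum_i\gamma(x_i)-\sum_i\gamma(y_i)=0$ gives a non-zero relation $\nu$.

If the $b_j$ took three values modulo $p$, then $p\neq2$, and Lemma \ref{key} would give $h=1$ and $\nu_1=\dots=\nu_D$. But for $h=1$ both $1$ and $-1$ occur in $\nu$. So the $b_j$ take exactly two values $\beta,\beta'$ modulo $p$. Let $I,I'$ be the corresponding sets of indices, with $|I|\ge|I'|$. Then $|I|\ge2$.

Let $K$ be the separable closure of $k(c)$ and let $S$ be the support of $\nu$. We multiply vectors in $K^S$ coordinatewise and use the bilinear form $\langle u,u'\rangle=\sum_l\nu_lu_lu_l'$. Put
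$$
t=(t_l)_{l\in S},\qquad w=tP'(t),\qquad \xi_j=t^{b_j}/w .
$$
Let $V$ be the span of the $t^{a_j}$ and $\Lambda$ the span of the $\xi_j$. These spaces have the same dimension $r$.

The derivations $\partial_j=-\partial/\partial c_j$ of $K$ satisfy $\partial_jt=t\xi_j$. Since $(b_j-\beta)(b_j-\beta')=0$ in $k$ and $P(t)=0$, we have $\sum_jb_j^2c_jt^{b_j}=(\beta+\beta')w$. Therefore
\begin{equation}\label{der}
\partial_lw=(\beta+\beta'-b_l)\,w\,\xi_l,\qquad
\partial_l\xi_j=(b_j+b_l-\beta-\beta')\,\xi_j\xi_l .
\end{equation}

\begin{lemma}\label{balanced}
We have $r\ge 2$ and $\Lambda=V^\perp$. After renumbering and a change of representatives,
$$
t=(x_1,\dots,x_r,y_1,\dots,y_r),\qquad \nu|_S=(1,\dots,1,-1,\dots,-1).
$$
\end{lemma}

\begin{proof}
Applying $\partial_j$ to $\langle t^{a_i},1\rangle=0$ gives $\langle t^{a_i},\xi_j\rangle=0$. So $|S|\ge2r$.

A class outside $S$ contains one of the $x_i$ if and only if it contains one of the $y_i$. Hence the classes in $S$ contain equally many $x_i$ and $y_i$, say $r'$ of each. Then $|S|\le2r'$, and $r'\le r$ by (\ref{vand}). Thus $r'=r$ and $|S|=2r$, so no class in $S$ contains both an $x_i$ and a $y_j$. Finally $r\ne1$, because $\gamma(x_1)$ and $\gamma(y_1)$ are not proportional.
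\end{proof}

By (\ref{vand}), $\Lambda$ projects isomorphically onto the first $r$ coordinates, so it is the graph of an $r\times r$ matrix. No $\gamma(y_j)$ with $j\le r$ is proportional to a $\gamma(x_i)$. Hence \emph{every row of this matrix has at least two non-zero entries}.

\begin{lemma}\label{rigid}
If the first $r$ coordinates of $z\in K^S$ are distinct, then $z\Lambda\not\subset\Lambda$. In particular, $\xi_j\Lambda\subset\Lambda$ for at most one index $j$.
\end{lemma}

\begin{proof}
If $z\Lambda\subset\Lambda$, then $z_{r+1}=z_i$ whenever the $i$-th entry of the first row is non-zero. There are two such $i$, a contradiction. For the second claim take $z=\xi_j/\xi_{j'}=t^{b_j-b_{j'}}$.
\end{proof}

\begin{lemma}\label{congr}
The set $I'$ has one element. The corresponding exponent $a'$ satisfies $a'\equiv(1+q)a_j \pmod{pq}$ for all $j\in I$.
\end{lemma}

\begin{proof}
Applying $\partial_l$ to $\langle t^{a_i},\xi_j\rangle=0$ and using (\ref{der}), we get
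\begin{equation}\label{cubic}
(a_i+b_j+b_l-\beta-\beta')\,\langle t^{a_i},\xi_j\xi_l\rangle=0 .
\end{equation}
Let $a$ and $a'$ be exponents with indices in $I$ and $I'$, and let $j\in I$. For $l\in I'$ the scalar factor in (\ref{cubic}) is $a_i\ne0$. Since $V^\perp=\Lambda$, this gives
\begin{equation}\label{mixed}
\xi_j\xi_l\in\Lambda\qquad(j\in I,\ l\in I').
\end{equation}
For $l\in I$ the factor is $a_i+\beta-\beta'$. It equals $a\neq0$ if $q=1$ and $i\in I'$, and it equals $a+\beta-\beta'$ in all other cases. If the last element were non-zero, we would have $\xi_j\Lambda\subset\Lambda$ for all $j\in I$, contrary to Lemma \ref{rigid}. Hence $\beta'-\beta=a$ in $k$, that is, $a'\equiv(1+q)a\pmod{pq}$.

Suppose that $|I'|\ge2$. By symmetry also $a\equiv(1+q)a'\pmod{pq}$. Then $p$ divides $2+q$, so $p\le3$. In this case $m\ge2n-1$, and so $|I|\ge n\ge r$. The $\xi_j$ with $j\in I$ therefore span $\Lambda$. By (\ref{mixed}), $\xi_l\Lambda\subset\Lambda$ for all $l\in I'$, again contrary to Lemma \ref{rigid}.
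\end{proof}

We now change variables so that $a'$ becomes $1+q$. The number $1+q$ is prime to $p$, because $q\ge2$ when $p=2$. Choose $U\in K^S$ with $U^{1+q}=t$, and define
$$
T=U^{a'},\qquad T^\rho=U^{a'\rho}\quad\text{for }\rho\in\tfrac1{a'}\mathbb Z .
$$
Divisibility of such $\rho$ by powers of $p$ refers to the integer $a'\rho$. We call $\rho$ a \emph{unit} if it is not divisible by $p$.

We have $t^{a'}=T^{1+q}$. By Lemma \ref{congr} the other vectors $t^{a_j}$ are the $T^{1+\sigma}$, where $\sigma$ runs over a set $\Sigma$ of $m-1\ge r$ numbers divisible by $pq$. By (\ref{vand}), any $r$ distinct powers of $T$ are linearly independent.

Let $\Theta=T\Lambda$. This is the span of the vectors $\partial_jT$. It is the graph of a matrix $M$ with at least two non-zero entries in each row, and the first claim of Lemma \ref{rigid} holds with $\Theta$ in place of $\Lambda$. A superscript $(q)$ on a matrix, or on its graph, means that the entries are raised to the power $q$.

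\begin{lemma}\label{frob}
The space $\Theta$ contains $T$, is spanned by the $T^{\sigma/q}$ with $\sigma\in\Sigma$, and is stable under all $\partial_j$. Moreover $\Theta^\perp=\Theta^{(q)}$, that is, $M^{\top}M^{(q)}=1$.
\end{lemma}

\begin{proof}
The space $\Theta^\perp=T^{-1}V$ has dimension $r$ and contains $T^q$ and the $T^\sigma$. So it is spanned by the $T^\sigma$. Taking $q$-th roots, we see that the span of the $T^{\sigma/q}$ has dimension $r$ and contains $T$. The coordinates of $T^{\sigma/q}$ are $p$-th powers, so this span is stable under the $\partial_j$. It therefore contains all $\partial_jT$, and so equals $\Theta$.
\end{proof}

\begin{lemma}\label{constant}
The entries of $M$ lie in a finite field.
\end{lemma}

\begin{proof}
If $q>1$, then $M^{(q)}=(M^{\top})^{-1}$ gives $M^{(q^2)}=M$, and we are done.

Let $q=1$. Then $p$ is odd and $\Theta=\Theta^\perp$. Put
$$
\mathcal S=\{\sigma\in\tfrac1{a'}\mathbb Z: T^\sigma\in\Theta\}\supset\Sigma\cup\{1\}.
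$$
This set has two properties.

\smallskip

(a) \emph{The only unit in $\mathcal S$ is $1$.} Indeed, for a unit $\sigma\in\mathcal S$, applying the $\partial_j$ to $T^\sigma$ gives $T^{\sigma-1}\Theta\subset\Theta$. Now use Lemma \ref{rigid}.

(b) \emph{If $\sigma,\tau\in\mathcal S$ and $\sigma+\tau=p^i\rho$ with $\rho$ a unit, then $\rho-1\in\mathcal S$.} Indeed, taking the $p^i$-th root of $\langle T^\sigma,T^\tau\rangle=0$ gives $\langle T^\rho,1\rangle=0$. Differentiating, we get $T^{\rho-1}\in\Theta^\perp=\Theta$.

\smallskip

Let $q'$ be the largest power of $p$ dividing all elements of $\mathcal S\setminus\{1\}$. By (a), $q'\ge3$. Write $\mathcal S\setminus\{1\}=q'\mathcal U$, so that $\mathcal U$ has at least $r$ elements and contains a unit. Let $\Theta'$ be the span of the $T^u$ with $u\in\mathcal U$. Then $\Theta'^{(q')}=\Theta$, so $\Theta'=\Theta'^\perp$.

If $u\in\mathcal U$ is a unit, then $2u-1\in\mathcal S$ by (b). By (a), either $u=1$ or $2u\equiv1\pmod p$. Let $\mathcal U'$ be the set of elements of the second kind. We claim that
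\begin{equation}\label{claim}
1\in\mathcal U\qquad\text{and}\qquad|\mathcal U'|\le1 .
\end{equation}

This is clear if $\mathcal U'$ is empty, so let $u_0\in\mathcal U'$. For every $u\in\mathcal U\setminus\{1\}$ the sum $u_0+u$ is a unit, and by (b)
\begin{equation}\label{shift}
u_0+u-1\in\mathcal S .
\end{equation}
Suppose that there are at least $r$ such $u$. Then $\Theta=T^{u_0-1}\Theta'$. Passing to orthogonal complements gives $\Theta=T^{1-u_0}\Theta'$. So $T^{2u_0-2}\Theta=\Theta$, contrary to Lemma \ref{rigid}. Hence $1\in\mathcal U$ and $|\mathcal U|=r$.

Suppose next that $|\mathcal U'|\ge2$. If some $u\in\mathcal U$ were divisible by $p$, then (\ref{shift}) and (a) would give $u_0+u=2$ for every $u_0\in\mathcal U'$, which is impossible. Thus $\mathcal U=\mathcal U'\cup\{1\}$ and $r\ge3$. By (\ref{shift}),
$$
\mathcal U'+\mathcal U'-1\subset q'\mathcal U .
$$
The left side has at least $2r-3\ge r$ elements, so the two sets are equal. But the diameter of the left side is twice that of $\mathcal U'$, while the diameter of the right side is at least three times that of $\mathcal U'$. This contradiction proves (\ref{claim}).

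Since $q'\in\mathcal S$, property (b) shows that every $u\in\mathcal U\setminus\mathcal U'$ belongs to $\mathcal S$. So $\dim(\Theta\cap\Theta')\ge r-1$. Now $\Theta'$ is the graph of an orthogonal matrix $M'$ with $M'^{(q')}=M$. Hence $\det M=\det M'=\pm1$. The orthogonal matrix $M^{-1}M'$ fixes a hyperplane pointwise, so it is the identity or a reflection. Its determinant is $1$. Thus $M'=M$ and $M^{(q')}=M$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The coordinates $T_1,\dots,T_r$ are algebraically independent. By the last two lemmas, the other coordinates of $T$ are obtained from them by the constant non-monomial matrix $M$. Write $T_{r+1}=\sum_i\alpha_iT_i$, where we may assume that $\alpha_1\alpha_2\ne0$.

Let $\sigma\in\Sigma$ be non-zero, and write $\sigma/q=p^e\rho$ with $\rho$ a unit. Since $T^{\sigma/q}\in\Theta$, taking $p^e$-th roots gives
$$
T_{r+1}^\rho=\sum_i\alpha_i^{1/p^e}T_i^\rho .
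$$
Differentiating with respect to $T_1$ and $T_2$ shows that $T_1^{\rho-1}/T_2^{\rho-1}$ is constant. Hence $\rho=1$.

So every $\sigma\in\Sigma$ is zero or a power of $p$. With $g=(1+q)/a'$, the set $gA$ therefore consists of special numbers. The number $g$ is an integer because $\gcd A=1$. As $t^a=T^{ga}$, the matrix $M$, extended by the identity on the remaining $n-r$ variables, preserves all the $N_{ga}$.
\end{proof}

\section{Special exponents}

We now deduce Corollary \ref{list}. Since $N_{p^i+1}(x)=x^{\top}x^{(p^i)}$, a matrix $M$ preserves this sum if and only if
\begin{equation}\label{unitary}
M^{\top}M^{(p^i)}=1 .
\end{equation}
Here $i=0$ occurs only for odd $p$, because the number $g$ found above is prime to $p$.

\medskip

{\bf Case 1: $n\ge3$ and $p\ge5$.} The reflection in the vector $(1,1,-2,0,\dots,0)$ is a non-monomial orthogonal matrix over $\mathbb F_p$. It preserves $N_1$ and satisfies (\ref{unitary}) for all $i$. So the second condition of Theorem \ref{main} follows from the first.

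\medskip

{\bf Case 2: $n=2$, necessity.} Let $M$ be a non-monomial matrix preserving the $N_{ga}$. It has a column $(\alpha,\alpha')$ with $\alpha\alpha'\ne0$. Let $e$ be the greatest common divisor of all $i$ with $p^i+1\in gA$, and put $s=p^e$. For any two such indices $i,i'$, equation (\ref{unitary}) gives $M^{(p^{2i})}=M$ and $M^{(p^{i})}=M^{(p^{i'})}$.

If all the quotients $i/e$ are odd, then $M$ is a unitary matrix over $\mathbb F_{s^2}$. The equation $\alpha^{s+1}+\alpha'^{s+1}=1$ excludes $s=2$. So we are in family (1) or (3).

Otherwise $M$ has entries in $\mathbb F_s$ and $M^{\top}M=1$. The equation $\alpha^2+\alpha'^2=1$ excludes $s=2,3,5$. If $s$ is odd, it is also incompatible with $\alpha+\alpha'=1$, so $1\notin gA$. We are in family (2) or (3).

\medskip

{\bf Case 3: $n=2$, sufficiency.} For families (1) and (3) take
$$
M=\begin{pmatrix}\alpha&\alpha'\\ \alpha'&\alpha\end{pmatrix},\qquad\alpha+\alpha'=1,
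$$
with $(\alpha/\alpha')^{s-1}=-1$ in family (1) and $\alpha\in\mathbb F_s\setminus\mathbb F_2$ in family (3). These are the matrices used by Monge \cite{Mo}. For family (2) note that the circle $\alpha^2+\alpha'^2=1$ has at least $s-1>4$ points over $\mathbb F_s$. So there is a non-monomial rotation.

\medskip

For example, in characteristic $7$ the sums $N_1,N_4,N_{25}$ in two variables do not generate $E$, since $2A=\{7^0+1,\,7^1+1,\,7^2+1\}$.

\section{Galois group of $n$ Newton sums}

In this section $k=\mathbb C$ and $m=n$. Let $X=\mathbb C^n/S_n\cong\mathbb C^n$, and let
$$
f:X\to\mathbb C^n,\qquad f(x)=\sum_i\gamma(x_i).
$$
All hypersurfaces below are irreducible. A hypersurface in the target is \emph{vertical} if its equation does not involve the last coordinate.

\begin{lemma}\label{line}
The map $f$ is finite over the generic point of every non-vertical hypersurface. Every field $L$ with $F\subsetneq L\subset E$ is ramified over some non-vertical hypersurface.
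\end{lemma}

\begin{proof}
Let $Y$ be the set of limits of $f(x)$ along unbounded sequences. It is not Zariski dense, since $f$ is generically finite. If $x_1\to\infty$, then replacing $x_1$ by $x_1+ux_1^{1-a_n}$ changes the limit by $(0,\dots,0,a_nu)$. So $Y$ lies in a finite union of vertical hypersurfaces. Outside this union $f$ is proper, hence finite.

Let $F'=\mathbb C(N_{a_1},\dots,N_{a_{n-1}})$. The affine line has no non-trivial connected unramified covering in characteristic zero. So for the second claim it suffices to show that the algebraic closure $F''$ of $F'$ in $E$ equals $F'$.

If not, $F''/F'$ is ramified over a hypersurface $B\subset\mathbb C^{n-1}$. Let $\bar\gamma$ be $\gamma$ with the last coordinate removed. The map $\sum_{i<n}\bar\gamma(x_i)$ is finite and unramified outside a proper closed set $\Delta$. Choose a generator of $F''$ that is integral over the ring of the sums. It is a polynomial in $x$, so we may substitute any complex number $u$ for $x_n$. This embeds $F''$ in $\mathbb C(x_1,\dots,x_{n-1})$ and shows that $B-\bar\gamma(u)\subset\Delta$.

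As this holds for all $u$, we get $B-\bar\gamma(u)=B$ for all $u$. But the translations preserving $B$ form a proper linear subspace, while the vectors $\bar\gamma(u)$ span $\mathbb C^{n-1}$.
\end{proof}

Let $\pi=x_1\cdots x_n$, and let $J$ be the Jacobian of $f$. Up to a constant,
$$
\pi J=\det(x_i^{a_j})\Big/\prod_{i<j}(x_i-x_j).
$$
Call the components of $\pi J=0$ \emph{critical}. One of them is $R_0=\{\pi=0\}$. Its image is dense in a hypersurface $B_0$. If $6\mid h$, we denote by $R_1$ the critical hypersurface on which the ratio of two of the variables is a primitive cube root of unity.

Let $x$ be a generic point of a critical hypersurface $R$, numbered so that $x_1,\dots,x_{n-1}$ are algebraically independent. By Lemma \ref{roots} they are roots of a generic $P$, which is unique up to a factor. As a function of $x_n$, the determinant above is a non-zero multiple of $x_n^{a_1}P(x_n)$. Hence $\ord_{R_0}J=a_1-1$. For $R\ne R_0$, the coordinates of $x$ are distinct roots of $P$, and $\ord_RJ=1$.

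The hyperplane
$$
H_x=\Big\{z\in \mathbb A^n:\sum_jc_jz_j/a_j=0\Big\}
$$
is spanned by $\gamma'(x_1),\dots,\gamma'(x_{n-1})$. It contains $df(T_xR)$, and for $R\ne R_0$ it is the image of $df$.

\begin{lemma}\label{branch}
Suppose that a critical hypersurface $R$ dominates a hypersurface $B$. Then $B$ is not vertical. If $B\ne B_0$, then $R$ is the only critical hypersurface over $B$, and it has ramification index $2$ and degree $1$ over $B$. The critical hypersurfaces over $B_0$ are $R_0$, of index $a_1$ and degree $1$, and, when $6\mid h$, also $R_1$, of index $2$ and degree $n-1$.
\end{lemma}

\begin{proof}
The indices follow from the orders of $J$. The tangent space to $B$ at $f(x)$ is $H_x$, and $c_n\ne0$. So $B$ is not vertical, and $f(x)$ determines $P$ up to a factor.

Write $f(x)=\sum_l\nu_l(x)\gamma(t_l)$ by collecting the non-zero $x_i$ into classes. If $y$ is another point of a critical hypersurface with $f(y)=f(x)$, then $\nu(x)-\nu(y)$ is a relation. For $h=1$, both $\nu(x)$ and $\nu(y)$ are non-zero vectors with entries $0$ and $1$. So Lemma \ref{key} gives $\nu(x)=\nu(y)$ for every $h$. (For $n=2$ this holds because $D=1$.)

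The non-zero entries of $\nu(x)$ are of one of three types:
\begin{itemize}
\item $n$ elements of $\mu_h$;
\item $n-1$ elements of $\mu_h$, when $R=R_0$;
\item $n-2$ elements of $\mu_h$ and a sum $\eta+\eta'$ of two distinct elements of $\mu_h$.
\end{itemize}
In the last case the sum is non-zero because $\dim f(R)=n-1$. It therefore determines the pair $\{\eta,\eta'\}$. It lies in $\mu_h$ exactly when $\eta/\eta'$ has order $3$ and $6\mid h$, that is, when $R=R_1$. Thus $\nu(x)$ determines $x$, except that for $6\mid h$ a generic point of $R_0$ shares its vector with $n-1$ points of $R_1$.
\end{proof}

\begin{lemma}\label{contract}
Let $R\subset X$ be a hypersurface such that $Z=\overline{f(R)}$ is not a hypersurface. Then $\dim Z=n-2$, and $\ord_R(\Psi\circ f)$ is the multiplicity of $\Psi$ along $Z$ for every non-zero polynomial $\Psi$.
\end{lemma}

\begin{proof}
Such an $R$ is critical and differs from $R_0$. Since $df$ has rank $n-1$ along $R$, we have $\dim Z=n-2$. For the same reason one of two local equations $g_1,g_2$ of $Z$, say $g_1$, has order $1$ along $R$.

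Let $\theta$ be the restriction of $g_2/g_1$ to $R$. Then $dg_2-\theta\,dg_1$ vanishes on $H_x$. The ratios of the $c_j$ generate a field of transcendence degree $n-1$, so $\theta$ is transcendental over $\mathbb C(Z)$. Hence there is no cancellation among the terms of lowest degree of $\Psi$ in $g_1,g_2$.
\end{proof}

We also need a lemma of Sergeev and Veselov (\cite{SV1}; see also \cite[Lemma 3.4]{SV2}), in the following case. \emph{If $\eta\neq0$ is not a negative rational number, then the forms $s_1^j+\dots+s_{n-1}^j+\eta s_n^j$, $1\le j\le n$, have no common zero other than the origin.}

\begin{thm}\label{primitive}
There is no field $L$ with $F\subsetneq L\subsetneq E$.
\end{thm}

\begin{proof}
Suppose that there is one, and put $e=[E:L]$. By Lemma \ref{line}, some prime divisor $\mathfrak r$ of $L$ is ramified over a non-vertical $B$, and the primes of $E$ above $\mathfrak r$ are hypersurfaces in $X$. All of them are ramified over $B$, hence critical.

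If $B\ne B_0$, Lemma \ref{branch} gives $e=1$. So $B_0$ is the only non-vertical hypersurface over which $L$ ramifies. When $6\mid h$, the number $a_1$ is odd, so the indices of $R_0$ and $R_1$ are coprime. Therefore exactly one prime of $E$ lies above $\mathfrak r$, and it is $R_1$ or $R_0$.

\medskip

{\bf Case 1: the prime is $R_1$.} Then $e\le n-1$. Let $\zeta$ be a primitive sixth root of unity, and put $x^0=(1,\dots,1,\zeta)$. This point lies on neither $R_0$ nor $R_1$. In the coordinates $x_i=x_i^0\exp s_i$ we have
$$
f(x)-f(x^0)=\sum_{j\ge1}\frac1{j!}\,\big(s_1^j+\dots+s_{n-1}^j+\zeta^{a_1}s_n^j\big)\,(a_1^j,\dots,a_n^j).
$$
The vectors $(a_1^j,\dots,a_n^j)$ with $j\le n$ form a basis. In this basis the leading forms of $f(x)-f(x^0)$ are those of the lemma just quoted. So the local degree in the variables $s_i$ is $n!$. Hence $f$ is finite at $x^0\in X$, of local degree $n!/(n-1)!=n$.

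Factor $f$ through the normalisation $X'$ of $\mathbb C^n$ in $L$. Any ramification divisor of $X'\to\mathbb C^n$ through the image of $x^0$ is dominated by a critical hypersurface through $x^0$. It would therefore lie over a non-vertical $B\ne B_0$, which we have excluded. By purity of the branch locus, $X'\to\mathbb C^n$ is unramified at this point. So $X\to X'$ has local degree $n$ at $x^0$. This gives $e\ge n$, a contradiction.

\medskip

{\bf Case 2: the prime is $R_0$.} Then $E/L$ is totally ramified along $R_0$, and $e\le a_1/2$. Let $\Pi$ be the norm of $\pi$ from $E$ to $L$. We have $\ord_{R_0}\Pi=e$. We show that $\Pi$ vanishes along no other hypersurface $R\subset X$.

Suppose that it vanishes along $R$. Extend $\ord_R$ to a valuation $v$ of the algebraic closure of $E$. For some conjugate $y$ of $x$ over $L$, exactly $\ell\ge1$ of the $y_j$ have $v(y_j)>0$. Let $\delta$ be the sum of $\gamma(y_j)$ over these $j$. Then $f(x)-\delta$ is a sum of $n-\ell$ points of the curve $\gamma$. So it lies on $B_0$, and reduction at $v$ gives
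$$
f(R)\subset B_0,\qquad \dim f(R)\le n-\ell .
$$

If $R$ dominates $B_0$, then by Lemma \ref{line} the restriction of $v$ to the conjugate field $\mathbb C(y)^{S_n}$ corresponds to a hypersurface in $X$. This hypersurface is $R_0$. So $v$ lies above $\mathfrak r$, and $R=R_0$.

Otherwise Lemma \ref{contract} applies, and $\ell\le2$. The symmetric functions of $y$ generate an extension of $E$ of degree less than $e$. Its value group is thus $\frac1{e'}\mathbb Z$ with $e'<e$. The Newton polygon of $\prod_j(u-y_j)$ now shows that each positive $v(y_j)$ is at least $1/(2e')>1/a_1$. Hence all coordinates of $\delta$ have valuation greater than $1$.

Let $\Psi$ be the equation of $B_0$, and let $\mu$ be its multiplicity along $\overline{f(R)}$. By Lemma \ref{contract}, $v(\Psi(f(x)))=\mu$, and the derivatives of $\Psi$ of order $i$ have valuation at least $\mu-i$ at $f(x)$. Taylor's formula gives $v(\Psi(f(x)-\delta))=\mu$. This contradicts $\Psi(f(x)-\delta)=0$.

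It follows that $\pi^e/\Pi$ is a polynomial. The scaling action of $\mathbb C^*$ preserves $L$, since there are finitely many intermediate fields. So this polynomial is homogeneous of degree $0$, that is, constant. Thus $\pi^e\in L$. By total ramification $E=L(\pi)$, and $E/L$ has an automorphism multiplying $\pi$ by a primitive $e$-th root of unity $\omega$.

This automorphism acts trivially on the function field of $R_0$. Near a general point of $R_0$ it therefore has the form
$$
x_i\mapsto x_i\exp s_i\quad(i<n),\qquad x_n\mapsto\omega x_n\exp s_n,
$$
where the $s_i$ are power series in $x_n$ without constant term and $\sum_is_i=0$. As it preserves the sums $N_a$, we have
$$
\sum_{i<n}x_i^a\big(\exp(as_i)-1\big)=x_n^a\big(1-\omega^a\exp(as_n)\big),\qquad a\in A .
$$
Some $a\in A$ is not divisible by $e$, so the $s_i$ with $i<n$ are not all zero. Let $\kappa$ be their least order in $x_n$. Then $s_n$ has order at least $\kappa$.

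Compare the coefficients of $x_n^\kappa$, as vectors indexed by $A$. On the left we get a non-zero vector of $H_x$. On the right, the series has order greater than $\kappa$ if $e\mid a$, and order exactly $a$ otherwise. So at most one coordinate of the vector is non-zero. But $H_x$ contains no coordinate axis, because all $c_j\ne0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{galois}]
We may assume that $d>1$. By Theorem \ref{primitive} the Galois group $G$ is primitive. We use the classical theorems of Jordan and Marggraf \cite[\S13]{W}. A primitive group of degree $d$ that contains a transposition is $S_d$. If it contains a $3$-cycle, or a cycle of length $\ell$ with $1<\ell<d/2$, then it contains the alternating group.

By Lemma \ref{branch}, the inertia over a non-vertical branch hypersurface $B\neq B_0$ is generated by a transposition. If $h\ge3$, such a $B$ is the image of $x_n=\zeta x_{n-1}$ with $\zeta$ of order $h$. If $h\le2$ and $a_1=1$, then $f$ is unramified over $B_0$, so such a $B$ exists by Lemma \ref{line}. In both cases $G=S_d$.

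If $a_1>1$, then a generator of the inertia over $B_0$, or its square when $6\mid h$, is a cycle of length $a_1$. For even $a_1$ it is an odd permutation. So it remains to show that $d>2a_1$ when $a_1\ge4$.

Put $g=\gcd(a_1,a_2)$. For generic $(u_1,u_2)$, the system
$$
z_1^a+z_2^a=u_1^a+u_2^a,\qquad a=a_1,a_2,
$$
has $a_1(a_2-g)$ solutions if $a_1/g$ and $a_2/g$ are both odd, and $a_1a_2$ solutions otherwise \cite[Proposition 10]{MSW}. They are non-degenerate, and there are at least $a_1(a_1+1)$ of them.

Fix generic $x_1,\dots,x_{n-2}$ and consider, for small $\varepsilon$, the equation
$$
f(y_1,\dots,y_{n-2},\varepsilon z_1,\varepsilon z_2)=f(x_1,\dots,x_{n-2},\varepsilon u_1,\varepsilon u_2).
$$
For $n>2$ its last $n-2$ coordinates can be solved for $y_i=x_i+O(\varepsilon^{a_3})$. The first two, divided by $\varepsilon^{a_1}$ and $\varepsilon^{a_2}$, then form a small perturbation of the system above. By the implicit function theorem the fibre has at least $a_1(a_1+1)/2$ isolated points in $X$. Hence $d\ge a_1(a_1+1)/2>2a_1$.
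\end{proof}

The alternating group does occur. For $n=2$ and $A=\{3,4\}$, the map $f$ is finite of degree $6$ and is ramified only along $R_0$. So $G$ is generated by $3$-cycles.

\section{Concluding remarks}

Theorem \ref{main} does not cover $p=2,3$ in the range $n<m<2n-1$, and we have not settled that case. The assumption $m\ge2n-1$ was used only at the end of Lemma \ref{congr}. So the theorem also holds in this range unless the $b_j$ fall into exactly two classes modulo $p$, each with at least two elements.

\smallskip

{\bf Question.} {\it Does Theorem \ref{main} hold for all $m>n$ in characteristics $2$ and $3$?}

\smallskip

Theorem \ref{galois} fails in positive characteristic. Take a set $A$ of $n+1$ exponents as in Corollary \ref{list}, and remove one exponent so that the rest remain coprime. If the removed sum does not lie in the field of the other $n$, then the $n+1$ sums generate a proper intermediate field. It would be interesting to know whether every intermediate field comes from a finite linear group in this way.

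\begin{thebibliography}{99}

\bibitem{DZ1}
R. Dvornicich, U. Zannier {\it Solution of a problem about symmetric functions.} Rocky Mountain J. Math. {\bf 33} (2003), 1279--1288.

\bibitem{DZ2}
R. Dvornicich, U. Zannier {\it Newton functions generating symmetric fields and irreducibility of Schur polynomials.} Adv. Math. {\bf 222} (2009), 1982--2003.

\bibitem{H}
J. Harris {\it Galois groups of enumerative problems.} Duke Math. J. {\bf 46} (1979), 685--724.

\bibitem{L}
J.B. Little {\it Translation manifolds and the converse of Abel's theorem.} Compositio Math. {\bf 49} (1983), 147--171.

\bibitem{MS}
D.G. Mead, S.K. Stein {\it Some algebra of Newton polynomials.} Rocky Mountain J. Math. {\bf 28} (1998), 303--310.

\bibitem{MSW}
H. Mel\'anov\'a, B. Sturmfels, R. Winter {\it Recovery from power sums.} arXiv:2106.13981.

\bibitem{Mo}
M. Monge {\it Generation of the symmetric field by Newton polynomials in prime characteristic.} arXiv:0903.3192.

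\bibitem{R}
J. Rathmann {\it The uniform position principle for curves in characteristic $p$.} Math. Ann. {\bf 276} (1987), 565--579.

\bibitem{SV1}
A.N. Sergeev, A.P. Veselov {\it Deformed quantum Calogero--Moser problems and Lie superalgebras.} Comm. Math. Phys. {\bf 245} (2004), 249--278.

\bibitem{SV2}
A.N. Sergeev, A.P. Veselov {\it Orbits and invariants of super Weyl groupoid.} Int. Math. Res. Notices (2017), no. 20, 6149--6167.

\bibitem{W}
H. Wielandt {\it Finite Permutation Groups.} Academic Press, New York, 1964.

\end{thebibliography}
\end{document}
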